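\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dD}{{\mathcal D}}
\newcommand{\rR}{{\mathcal R}}

\title[Cluster facets and Catalan regions by one induction]{Facets of the generalized cluster complex and dominant Catalan regions of type $A_n$: a proof by one induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Fishel, Kallipoliti and Tzanaki: there is a bijection from the facets of the $m$-generalized cluster complex $\Delta^m(A_n)$ to the dominant regions of the $m$-Catalan arrangement ${\rm Cat}^m(A_n)$ which turns negative simple roots into simple separating walls. We show that forgetting the last coordinate of a region and cutting an ear off a polygon dissection obey the same rule. An explicit bijection then follows by induction on $n$. The proof uses no Shi tableaux, no intermediate Catalan family and no enumeration.
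\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{$m$-generalized cluster complex} $\Delta^m(\Phi)$ of a finite root system $\Phi$ was introduced by Fomin and Reading \cite{FR}, the case $m=1$ being due to Fomin and Zelevinsky \cite{FZ}. Its vertices are the negative simple roots and the positive roots, each positive root taken in $m$ colors. In type $A_n$ its facets are the dissections of a convex polygon into $n+1$ polygons with $m+2$ sides each.

For crystallographic $\Phi$, the \emph{$m$-Catalan arrangement} ${\rm Cat}^m(\Phi)$ cuts the dominant chamber along the hyperplanes $H_{\alpha,k}=\{x\mid\langle x,\alpha\rangle=k\}$, where $\alpha$ is a positive root and $0\le k\le m$. The open pieces are the \emph{dominant regions}. Such a hyperplane is a \emph{separating wall} of a region if it supports a facet of the region and strictly separates the region from the origin. There are as many dominant regions as facets of $\Delta^m(\Phi)$ \cite{Ath,FR}, and as many bounded ones as facets without negative simple roots \cite{AT}.

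Fishel, Kallipoliti and Tzanaki explained both equalities in type $A_n$ by one bijection. Fix $m\ge1$ and write $[n]=\{1,\dots,n\}$. We denote the set of facets of $\Delta^m(A_n)$ by $\dD^m_n$, the set of dominant regions of ${\rm Cat}^m(A_n)$ by $\rR^m_n$, and the simple roots by $\alpha_1,\dots,\alpha_n$.

\begin{theorem}[{\cite[Theorem 1.1]{FKT}}]
\label{thm:main}
There is an explicit bijection $\omega_n:\dD^m_n\to\rR^m_n$ such that, for all $D\in\dD^m_n$ and $i\in[n]$,
\[
-\alpha_i\in D\quad\Longleftrightarrow\quad H_{\alpha_i,m}\text{ is a separating wall of }\omega_n(D).
\]
\end{theorem}

The proof in \cite{FKT} maps both families onto the partitions inside a staircase. For regions it starts from the characterization of Shi tableaux, and verifies a recursive formula for the inverse map by several inductions over subtableaux. For dissections it uses an alternating labeling of the polygon. The map on regions is a form of the Pak--Stanley labeling \cite{St}, and this half has since received other treatments: see Mazin \cite{Ma}, Bernardi \cite[Section 8.1]{Be}, Duarte and Guedes de Oliveira \cite{DG}, Fu, Wang and Zhu \cite{FWZ}, and Bernardi and Goregaokar \cite{BG}. To deduce Theorem \ref{thm:main} from one of these, one still needs a second bijection for the dissections, and must follow the simple roots through both.

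We compare the two families directly, one rank at a time. To each region $R$ we attach the set $J(R)$ of indices of its separating walls $H_{\alpha_i,m}$, and a single integer between $0$ and $mn$, its \emph{height} (Definition \ref{def:hR}).

\begin{theorem}
\label{thm:regions}
Let $n\ge1$ and $0\le t\le mn$. Forgetting the last coordinate is a bijection $\varphi_t$ from the regions of height $t$ in $\rR^m_n$ to the regions of height at most $t$ in $\rR^m_{n-1}$. For $R$ of height $t$ we have $J(\varphi_t(R))=J(R)\setminus\{n\}$, and $n\in J(R)$ if and only if $t=mn$.
\end{theorem}

On the other side we allow every \emph{arc-labeled} polygon (Definition \ref{def:arc}). Unlike the polygons with the alternating labeling, these form a class closed under deleting vertices. A dissection $D$ of such a polygon has a set $J(D)$, which for the alternating labeling records its negative simple roots, and again a height between $0$ and $mn$ (Definition \ref{def:hD}).

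\begin{theorem}
\label{thm:dissections}
Let $P$ be an arc-labeled polygon of rank $n\ge1$ and let $0\le t\le mn$. There is an arc-labeled polygon $P_t$ of rank $n-1$, obtained by cutting an ear off $P$, such that restriction to $P_t$ is a bijection $\psi_t$ from the dissections of $P$ of height $t$ to the dissections of $P_t$ of height at most $t$. For $D$ of height $t$ we have $J(\psi_t(D))=J(D)\setminus\{n\}$, and $n\in J(D)$ if and only if $t=mn$.
\end{theorem}

The two rules are identical, so Theorem \ref{thm:main} follows by induction. The only outside fact we use is the polygon model of $\Delta^m(A_n)$, which is also the starting point of \cite{FKT}.

What we contribute is the proof. The resulting bijection is that of \cite{FKT}, up to reversing the numbering of the simple roots. The alternating labeling and the idea of removing an ear come from \cite[Section 5]{FKT}. The height of a region is one coordinate of its Pak--Stanley label, and describing a region by the order of integer translates of the coordinates is a known device \cite{AL,Be}. Matching two families through a common growth rule is the method of generating trees; see for instance \cite{We}.

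The paper is organized as follows. Section \ref{sec:prelim} describes the two families and the sets $J$. Theorems \ref{thm:regions} and \ref{thm:dissections} are proved in Sections \ref{sec:regions} and \ref{sec:dissections}. In Section \ref{sec:concl} we deduce Theorem \ref{thm:main} and, as an application, describe $\omega_n$ without recursion.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Dominant regions in the $m$-Catalan arrangement}
The positive roots of type $A_n$ are $\varepsilon_i-\varepsilon_j$ for $1\le i<j\le n+1$, and $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. All the hyperplanes are parallel to $(1,\dots,1)$, so we may work in $\mathbb R^{n+1}$ instead of the span of the roots. A point $x$ lies in a dominant region when $x_1>\dots>x_{n+1}$ and no difference $x_i-x_j$ belongs to $[m]$. Two such points lie in the same region exactly when they satisfy the same inequalities among
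\begin{equation}
\label{eq:ineq}
x_i-x_j>k\qquad(i<j,\ k\in[m]).
\end{equation}
For $R\in\rR^m_n$ we put $J(R)=\{i\in[n]\mid x_i-x_{i+1}>m\text{ on }R\}$.

\begin{lemma}
\label{lem:wall}
The hyperplane $H_{\alpha_i,m}$ is a separating wall of $R$ if and only if $i\in J(R)$.
\end{lemma}

\begin{proof}
This hyperplane separates $R$ from the origin exactly when $i\in J(R)$. In that case take $x\in R$ and lower $x_1,\dots,x_i$ at equal speed until $x_i-x_{i+1}=m$. Every other difference $x_p-x_q$ with $p<q$ either is constant, or has $p\le i<q$ and stays strictly above $m$. We thus reach a boundary point of $R$ lying on $H_{\alpha_i,m}$ and on no other hyperplane, so $H_{\alpha_i,m}$ supports a facet of $R$.
\end{proof}

\subsection{Cluster complexes and polygon dissections}
\label{subsec:dis}
A convex polygon has \emph{rank} $n$ if it has $m(n+1)+2$ vertices. A \emph{dissection} of it is a set of noncrossing diagonals cutting it into $(m+2)$-gons, called \emph{cells}. An \emph{arc} is a set of consecutive vertices, and an \emph{ear} is an $(m+2)$-gon spanned by an arc.

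Let $p_0,\dots,p_{m(n+1)+1}$ be the vertices in counterclockwise order. In the model of Fomin and Reading \cite[Section 5.1]{FR}, the facets of $\Delta^m(A_n)$ are the dissections of this polygon, and $-\alpha_i$ is the diagonal with endpoints
\begin{equation}
\label{eq:snake}
p_{m\lfloor i/2\rfloor}\qquad\text{and}\qquad p_{m(n+1)+1-m\lceil i/2\rceil}.
\end{equation}

\begin{definition}
\label{def:arc}
A polygon of rank $n$ is \emph{arc-labeled} if its vertices are labeled $0,1,\dots,m(n+1)+1$ so that, for every $t$, the vertices with labels less than $t$ form an arc. For $i\in[n]$ let $s_i$ be the diagonal joining the two vertices just outside the arc $\{0,\dots,mi-1\}$. For a dissection $D$ we put $J(D)=\{i\in[n]\mid s_i\in D\}$.
\end{definition}

The \emph{alternating labeling} is the following example. Start in the middle of the side $p_{m(n+1)+1}p_0$. Hand out the labels $0,1,2,\dots$ in runs of $m$, in turn to the next unlabeled vertices in the clockwise and in the counterclockwise direction. The labels less than $mi$ then occupy $m\lceil i/2\rceil$ vertices clockwise and $m\lfloor i/2\rfloor$ vertices counterclockwise from the start. By \eqref{eq:snake}, this labeling has $s_i=-\alpha_i$ for all $i\in[n]$.

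\section{From regions of rank $n$ to regions of rank $n-1$}
\label{sec:regions}

In this section we prove Theorem \ref{thm:regions}.

\begin{definition}
\label{def:hR}
The \emph{marks} of $(x_1,\dots,x_n)$ are the $mn$ numbers $x_j-k$ with $j\in[n]$ and $k\in[m]$. For $R\in\rR^m_n$ and $x\in R$, the \emph{height} $h(R)$ is the number of these marks that exceed $x_{n+1}$. By \eqref{eq:ineq} it does not depend on $x$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:regions}]
Let $(x_1,\dots,x_n)$ lie in $R'\in\rR^m_{n-1}$. For $i<j$, comparing the marks $x_i-k$ and $x_j-\ell$ means comparing the positive number $x_i-x_j$ with the integer $k-\ell<m$. Hence \emph{the marks are distinct and their order depends only on $R'$}. Moreover $x_n$ is not a mark, and exactly $h(R')$ marks exceed it, because the marks $x_n-k$ do not.

Let $R\in\rR^m_n$ have height $t$, let $x\in R$, and let $R'=\varphi_t(R)$ be the region containing $(x_1,\dots,x_n)$. Since $x_{n+1}<x_n$, we have $h(R')\le t$. The inequality $x_j-x_{n+1}>k$ holds exactly when $x_j-k$ is among the $t$ largest marks. So $R'$ and $t$ decide all the inequalities \eqref{eq:ineq}, and $\varphi_t$ is injective.

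Conversely, let $h(R')\le t$ and take $(x_1,\dots,x_n)\in R'$. Its marks cut the real line into $mn+1$ open intervals. Let $I$ be the one with exactly $t$ marks above it. Then $x_n$ lies in $I$ or above $I$, so we can pick $x_{n+1}\in I$ with $x_{n+1}<x_n$. The point $(x_1,\dots,x_{n+1})$ lies in a dominant region of height $t$, and $\varphi_t$ is surjective.

Finally, $J(R')=J(R)\setminus\{n\}$ by definition. The condition $n\in J(R)$ says that $x_{n+1}$ is below the smallest mark $x_n-m$, that is, $t=mn$.
\end{proof}

\section{From dissections of rank $n$ to dissections of rank $n-1$}
\label{sec:dissections}

In this section we prove Theorem \ref{thm:dissections}. Let $P$ be an arc-labeled polygon of rank $n$.

\begin{definition}
\label{def:hD}
The \emph{height} $h(D)$ of a dissection $D$ of $P$ is the largest $t$ such that some cell has all its labels at least $t$. Since a cell has $m+2$ vertices, $0\le h(D)\le mn$.
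\end{definition}

Let $n\ge1$ and $0\le t\le mn$. The vertices with labels at least $t$ form an arc, and they still do after the vertex $t$ is removed. So we can list them along the boundary as $v_0,v_1,v_2,\dots$ with $v_0$ labeled $t$; for $t=0$ we go counterclockwise. Let $E$ be the ear $v_0v_1\cdots v_{m+1}$ and let $d$ be the diagonal $v_0v_{m+1}$. We obtain $P_t$ by deleting $v_1,\dots,v_m$ and relabeling the other vertices $0,1,2,\dots$ in their old relative order. Deleting vertices turns arcs into arcs, so $P_t$ is arc-labeled. The labels $0,\dots,t$ stay where they were.

\begin{proof}[Proof of Theorem \ref{thm:dissections}]
We first show that \emph{$E$ is a cell of every dissection $D$ of height $t$}. Among the cells with all labels at least $t$, choose one whose first and last vertices in the list $v_0,v_1,\dots$ are closest together in the list. If it skipped a vertex between these two, its side passing over that vertex would be a diagonal of $D$, and the cell behind this diagonal would be a better choice. So its vertices are consecutive in the list. One of them is $v_0$, since otherwise $h(D)>t$. Hence the cell is $E$.

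The restriction $D\mapsto D'=D\setminus\{d\}$ is a bijection from the dissections of $P$ having $E$ as a cell to all dissections of $P_t$. Such a $D$ has height $t$ exactly when each of its other cells has a label at most $t$, that is, when $h(D')\le t$. Thus $\psi_t$ is a bijection.

It remains to compare $J(D)$ and $J(D')$ when $h(D)=t$. Let $i\in[n]$.
\begin{enumerate}
\item Suppose $mi>t$. A dissection containing $s_i$ has height at least $mi$, because the cells on one side of $s_i$ avoid $0,\dots,mi-1$. So $i$ is in neither $J(D)$ nor $J(D')$.
\item Suppose $mi\le t$ and $i<n$. The deleted vertices and their neighbors have labels at least $mi$, so the arc $\{0,\dots,mi-1\}$ and the two vertices just outside it survive. Hence $s_i$ is the same diagonal in $P$ and in $P_t$, and $i\in J(D)$ if and only if $i\in J(D')$.
\item Suppose $mi\le t$ and $i=n$, so that $t=mn$. Then $E$ uses all $m+2$ labels that are at least $mn$. Hence $s_n=d$ and $n\in J(D)$.\qedhere
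\end{enumerate}
\end{proof}

\section{Conclusion}
\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every arc-labeled polygon $P$ of rank $n$ we construct, by induction on $n$, a bijection $\omega_P$ from the dissections of $P$ to $\rR^m_n$ which preserves $h$ and $J$. For $n=0$ there is one dissection and one region, both with $h=0$ and $J=\varnothing$. For $n\ge1$ and $0\le t\le mn$ we set
\[
\omega_P=\varphi_t^{-1}\circ\omega_{P_t}\circ\psi_t\qquad\text{on the dissections of height }t.
\]
By Theorems \ref{thm:regions} and \ref{thm:dissections} and the induction hypothesis, this maps the dissections of height $t$ bijectively to the regions of height $t$ and preserves $J\setminus\{n\}$. It preserves $J$, because on both sides $n\in J$ means $t=mn$. This completes the induction.

Now give $P$ the alternating labeling and put $\omega_n=\omega_P$. Since $s_i=-\alpha_i$, Lemma \ref{lem:wall} gives the required equivalence.
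\end{proof}

\subsection{Application}
If $J(R)=\varnothing$, then $0<x_i-x_{i+1}<m$ on $R$ for all $i$, so $R$ is bounded in the span of the roots. If $i\in J(R)$, then $x_1,\dots,x_i$ can be raised together indefinitely within $R$. So $\omega_n$ sends the facets without negative simple roots onto the bounded dominant regions.

Unwinding the induction gives a closed description of $\omega_n$. For a facet $D$, let $c(D)=(c_0,\dots,c_n)$ list in weakly increasing order the least labels of its cells, in the alternating labeling. For a region $R$, let $c(R)=(c_0,\dots,c_n)$, where
\[
c_i=\#\{(j,k)\in[i]\times[m]\mid x_j-x_{i+1}>k\text{ on }R\}.
\]

\begin{corollary}
\label{cor:code}
On each of $\dD^m_n$ and $\rR^m_n$, the map $c$ is a bijection onto the integer sequences $0=c_0\le c_1\le\dots\le c_n$ with $c_i\le mi$, and $J=\{i\in[n]\mid c_i=mi\}$. Moreover $\omega_n(D)=R$ if and only if $c(D)=c(R)$.
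\end{corollary}

\begin{proof}
Define $c(D)$ in the same way for every arc-labeled polygon. If $R$ has height $t$, then $c(R)$ is $c(\varphi_t(R))$ followed by $t$. If $D$ has height $t$, then $c(D)$ is $c(\psi_t(D))$ followed by $t$, since the labels $0,\dots,t$ do not move. All claims now follow by induction from Theorems \ref{thm:regions} and \ref{thm:dissections} and the definition of $\omega_P$.
\end{proof}

The sequences $(c_n,\dots,c_1)$ are the partitions inside the staircase $(mn,\dots,2m,m)$. For a region the parts are the column sums of its Shi tableau, where \cite{FKT} takes row sums. For a dissection they are the smaller labels of its diagonals, because the diagonal $d$ removed at height $t$ has smaller label $t$. So Corollary \ref{cor:code} also recovers the two auxiliary bijections \cite[Theorems 1.3 and 1.4]{FKT}, with the simple roots numbered in reverse.

For example, let $m=n=2$. The vertices $p_0,\dots,p_7$ get the labels $2,3,6,7,5,4,1,0$, so $-\alpha_1=\{2,4\}$ and $-\alpha_2=\{4,6\}$. The facet with diagonals $\{1,3\}$ and $\{4,6\}$ has $c=(0,1,4)$. Its image is the region where $1<x_1-x_2<2$ and $x_2-x_3>2$ (see Figure \ref{fig:ex}). Both have $J=\{2\}$.

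\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \j/\lab in {0/2,1/3,2/6,3/7,4/5,5/4,6/1,7/0}{
  \coordinate (p\j) at ({45*\j-67.5}:1.3);
  \fill (p\j) circle (1.3pt);
  \node at ({45*\j-67.5}:1.58) {\footnotesize $\lab$};
}
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--cycle;
\draw (p6)--(p1);
\draw[very thick] (p2)--(p5);
\node at (0,0.75) {\footnotesize $-\alpha_2$};
\begin{scope}[xshift=9.5cm,x=1.4cm]
\draw[->] (-4.5,0)--(0.5,0);
\foreach \pos in {-1,-2,-2.5,-3.5}{
  \draw (\pos,-0.12)--(\pos,0.12);
  \node at (\pos,-0.35) {\scriptsize $\pos$};
}
\foreach \pos/\ind in {0/1,-1.5/2,-4/3}{
  \fill (\pos,0) circle (1.8pt);
  \node at (\pos,0.35) {\footnotesize $x_{\ind}$};
}
\end{scope}
\end{tikzpicture}
\caption{A facet of $\Delta^2(A_2)$, and the point $(0,-1.5,-4)$ of the corresponding region together with the four marks of $(x_1,x_2)$.}
\label{fig:ex}
\end{figure}

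\end{document}
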